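\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Gnp}{\mathcal G_{n,p}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A short proof of the Fuss--Catalan threshold]
{A short proof of the Fuss--Catalan threshold
in graph bootstrap percolation}
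\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartha, Kolesnik, Kronenberg and Peled showed that, for $r\ge5$,
the random graph $\Gnp$ has a sharp $K_r$-percolation threshold at
$(\gamma n)^{-1/\lambda}$, for explicit constants $\lambda$ and $\gamma$.
We give a short proof. For the lower bound, we apply a classical rank
inequality to two orderings of the vertices of a witness graph. This
confines all steps that are not tree-like to a set of vertices whose size
is at most linear in the number of excess edges. For the upper bound,
we count trees by height, which reduces the second moment to one
recursion. The same lemmas give the subcritical edge density, and the
method answers a question of these authors about rigidity closures.
\end{abstract}

\maketitle

\section{Introduction}
\label{S_intro}

{\it Graph bootstrap percolation} originates in the work of Bollob\'as
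\cite{Bol68} on weak saturation. Starting from a graph $G\subseteq K_n$,
the {\it $K_r$-dynamics} repeatedly insert a missing edge that completes
a copy of $K_r$. We write $\cl G$ for the graph reached when no such edge
remains, and say that $G$ {\it percolates} if $\cl G=K_n$.

Balogh, Bollob\'as and Morris \cite{BBM12} determined, to within
polylogarithmic factors, the value $p_c(n,K_r)$ of $p$ at which the
Erd\H{o}s--R\'enyi graph $\Gnp$ percolates with probability $1/2$.
For $r\ge5$, its asymptotics were found by Bartha, Kolesnik, Kronenberg
and Peled \cite{BKKP25}, through a long structural analysis of the
dynamics. The purpose of this article is to prove their theorem in a few
pages. Beyond elementary probability and linear algebra, the only tool
that the proof takes for granted is Janson's inequality.

\subsection{Main results}

Fix $r\ge5$, and put
\begin{equation}\label{E_const}
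s=r-2,\qquad d=\binom r2-2,\qquad
\lambda=\frac ds=\frac{s+3}2-\frac1s .
\end{equation}
Let $\alpha=(d+1)^{d+1}/d^d$, which is the exponential growth rate of the
Fuss--Catalan numbers that count $(d+1)$-ary trees. Define $\gamma>0$ by
\[
s!\,\gamma^s=\alpha .
\]

\begin{theorem}[{\cite[Theorem 1.1]{BKKP25}}]
\label{T_pc}
For all fixed $r\ge5$ and $\eps>0$,
\[
\lim_{n\to\infty}\P(\cl\Gnp=K_n)=
\begin{cases}
0&\text{when }\gamma np^\lambda=1-\eps,\\
1&\text{when }\gamma np^\lambda=1+\eps.
\end{cases}
\]
Consequently, $p_c(n,K_r)\sim(\gamma n)^{-1/\lambda}$.
\end{theorem}

The second theorem of \cite{BKKP25} follows with little extra work.

\begin{theorem}[{\cite[Theorem 1.2]{BKKP25}}]
\label{T_sub}
Fix $r\ge5$ and $\bar\gamma>\gamma$, and take
$p=(\bar\gamma n)^{-1/\lambda}$. Then the number of edges of $\cl\Gnp$,
divided by $p\binom n2$, converges in probability to the least positive
solution $\rho$ of
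\[
\rho^{d+1}=s!\,\bar\gamma^s(\rho-1).
\]
This solution lies in $(1,1+1/d)$.
\end{theorem}

\subsection{Related work}

To our knowledge, the proof in \cite{BKKP25} is the only earlier proof of
Theorem \ref{T_pc}. We keep its general plan. The upper bound applies
Janson's inequality to {\it tree witness graphs}, and the lower bound
shows that a witness graph with few excess edges is nearly of this kind.
Witness graphs themselves come from \cite{BBM12}, as do the
non-negativity of their excess and the reduction to small witness graphs,
which adapts an idea of Aizenman and Lebowitz \cite{AL88}. Bartha and
Kolesnik \cite{BK24} proved that $p_c=O(n^{-1/\lambda})$. More recently,
the exponent of $p_c$ has been characterized with an arbitrary graph in
place of $K_r$ \cite{KMNPPZ26}.

The linear algebra that we use (Lemma \ref{L_rank}) is due to Kalai
\cite{Kal84,Kal85}; we include its proof. Estimating a rank one vertex at
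a time is also a known technique in rigidity theory, where Vill\'anyi
\cite{Vil25} applied it to a random ordering; see also \cite{JJV26}.

The closest precedent for an algebraic proof of a threshold of this type
is the work of Lubetzky and Peled \cite{LP23} on stacked triangulations.
They describe a witness by a directed acyclic graph rooted at its target,
as we do, and control it by algebraic shifting. They also give, as a
heuristic, the fixed-point equation behind our recursion \eqref{E_q}.
The authors of \cite{BKKP25} report that their attempt at an algebraic
argument for $K_r$ did not succeed, and they pose a related question,
which we answer in Section \ref{S_final}.

\subsection{Outline}

Section \ref{S_overview} describes the two new ideas. The upper bound is
proved in Section \ref{S_UB}, and the lower bound in Sections
\ref{S_towards} and \ref{S_LB}. Theorem \ref{T_sub} is deduced in
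Section \ref{S_sub}.

\section{Context and proof overview}
\label{S_overview}

\subsection{Sharp upper bound on $p_c$}

In \cite[\S3]{BKKP25}, the second moment is computed for balanced trees
with a prescribed number of cliques. This requires a classification and
an enumeration of their possible intersections.

We count all trees up to a given {\it height}. Their expected number then
obeys a one-line recursion. Conditioning on the presence of one tree
changes this recursion only slightly, so we can bound the second moment
by induction on the height, without describing the intersections.

\subsection{Sharp lower bound on $p_c$}

The difficulty is that a witness graph can contain many steps that use
no new vertices and no new edges of the initial graph. In
\cite[\S\S4--6]{BKKP25}, these steps are controlled by following
components forward in time, maintaining a tree decomposition of each
one, and comparing with an auxiliary bootstrap process on vertices.
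None of these constructions is needed here.

We read the dynamics backward from the target edge, so that each clique
introduces a {\it block} of at most $s$ new vertices. Kalai's inequality
says that, in {\it any} ordering of the vertices, each vertex accounts
for one initial edge per earlier neighbor, up to a maximum of $s$. The
first vertex in a block of size $s$ has only two earlier neighbors in
its clique. Since $s\ge3$, one more earlier neighbor forces an excess
edge, and we are free to choose which vertex of the block comes first.
Hence few blocks send an unexpected edge to an earlier block. Moving
these blocks to the front and repeating the argument shows that few
blocks receive such an edge. What remains is a forest, which is easy to
count.

\subsection{Notation}

Edges, or {\it pairs}, are $2$-subsets of $[n]$. We identify a graph with
its edge set, so $|G|$ is its number of edges. We put
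\begin{equation}\label{E_x}
x=\frac{n^sp^d}{s!},\qquad\text{so that}\qquad
\alpha x=(\gamma np^\lambda)^s.
\end{equation}
In probabilistic statements, $n$ is assumed to be large.

\section{Sharp upper bound}
\label{S_UB}

\begin{proposition}[Sharp upper bound]
\label{P_UB}
If $\gamma np^\lambda=1+\eps$ for a fixed $\eps>0$, then
$\P(\cl\Gnp=K_n)\to1$.
\end{proposition}

\subsection{Growing TWGs}

\begin{definition}[Tree witness graphs]
To {\it expand} an edge $g$ of a graph, choose a {\it block}
$B\subset[n]$ of $s$ vertices not yet used, and replace $g$ by the other
$d+1$ pairs in $g\cup B$. These pairs are the {\it children} of $g$.
A {\it tree witness graph (TWG)} for $f$ of {\it order} $k$ is obtained
from the single edge $f$ by $k$ expansions. A TWG comes with the record
of which pair was expanded with which block, but not of the order of the
expansions.
\end{definition}

The {\it nodes} of a TWG $T$ for $f$ are $f$ and all the pairs ever
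inserted. They are distinct, as each child contains a new vertex. They
form a $(d+1)$-ary tree rooted at $f$, whose leaves are the edges of $T$.
Ordering siblings lexicographically and then forgetting the labels gives
a plane tree, the {\it shape} of $T$. Its height is the {\it height} of
$T$. A node $g$ and its descendants define a TWG $T_g$ for $g$, the
{\it branch} at $g$. The following facts are immediate.

\begin{itemize}
\item[(T1)] If $T$ has order $k$, then it has $sk+2$ vertices and $dk+1$
edges. Undoing the expansions shows that $f\in\cl T$.
\item[(T2)] If $f$ is expanded with block $B$, then $T$ is the
edge-disjoint union of the branches $T_g$ at the children $g$ of $f$,
and $V(T_g)\cap(f\cup B)=g$.
\item[(T3)] Each shape of order $k$ is the shape of exactly
$\prod_{i=0}^{k-1}\binom{n-2-si}{s}$ TWGs for $f$.
\end{itemize}

\begin{lemma}[TWGs inside a TWG]
\label{L_branch}
Let $T$ be a TWG, and let $T'$ be a TWG for $f$ whose edges all lie in
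$T$. Then $f$ is a node of $T$, and $T'=T_f$.
\end{lemma}

\begin{proof}
We use induction on the order of $T'$. If this is $0$, then $f$ is a leaf
of $T$. Otherwise, let $H$ be the union of $f$ and its block in $T'$. By
induction, each pair $g\ne f$ in $H$ is a node of $T$, and $T'_g=T_g$.

Grow $T$, and stop as soon as all vertices of $H$ are present. Suppose
that the last expansion was of $g_0$, with block $B_0$, so that $H$ meets
$B_0$. Every later node contains a later vertex, so all pairs $g\neq f$
in $H$ are already nodes. In the graph formed by the nodes so far, the
two vertices of $g_0$ separate $B_0$ from all other vertices. Since $K_r$
minus an edge is $3$-connected for $r\ge5$, we get $H=g_0\cup B_0$.

If $g_0\ne f$, then $T'_{g_0}=T_{g_0}$ contains all vertices of $H$,
contrary to (T2) for $T'$. So $g_0=f$, and $T'$ and $T_f$ have the same
first block and the same branches.
\end{proof}

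\subsection{Counting TWGs}
\label{S_count}

Let $\rho_j(t)$ be the sum of $t^k$ over all shapes of height at most
$j$, where $k$ is the order of the shape. Splitting at the root gives
\begin{equation}\label{E_rho}
\rho_0(t)=1,\qquad \rho_{j+1}(t)=1+t\rho_j(t)^{d+1}.
\end{equation}

In this subsection and the next, we assume only that
\[
p=\Theta(n^{-1/\lambda})\qquad\text{and}\qquad 1\le h=O(\log\log n).
\]
Let $X_f$ be the number of TWGs for $f$ of height at most $h$ that are
contained in $\Gnp$. Such TWGs have order at most
$(d+1)^h=(\log n)^{O(1)}$.

To leave room for error terms, we put $\delta=p^{1/7}$ and
$q_j=p\,\rho_j((1+\delta)x)$. This sequence is increasing, and satisfies
\begin{equation}\label{E_q}
q_0=p,\qquad q_{j+1}=p+(1+\delta)\frac{n^s}{s!}\,q_j^{d+1}.
\end{equation}
Each binomial coefficient in (T3) is smaller than $(1+\delta)n^s/s!$, by
a factor $1-O(\delta)$. Summing over shapes, we obtain
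\begin{equation}\label{E_mean}
(1-p^{1/8})\,q_h\le \E X_f\le q_h .
\end{equation}

\subsection{Planting a TWG}

\begin{lemma}[Planting lemma]
\label{L_plant}
Uniformly over all TWGs $T$ of height at most $h$ and all pairs $f$,
\[
\E(X_f\mid T\subset\Gnp)\le
q_h+\mathbf 1_{f\subset V(T)}\left(1+n^{o(1)}q_{h-1}\right).
\]
\end{lemma}

\begin{proof}
Write $V=V(T)$ and $z(f)=\mathbf 1_{f\subset V}$. By Lemma
\ref{L_branch}, at most $z(f)$ TWGs for $f$ are contained in $T$. Let
\[
y_j(f)=\sum_{T'}p^{|T'\setminus T|},
\]
where $T'$ ranges over the TWGs for $f$ of height at most $j$ that are
{\it not} contained in $T$. The conditional expectation is at most
$z(f)+y_h(f)$. Put $M=2^{d+2}|V|^s$, and note that
$M^h=\exp(O((\log\log n)^2))=n^{o(1)}$. It therefore suffices to show,
for all $f$ and $0\le j\le h$, that
\begin{equation}\label{E_ind}
y_j(f)\le q_j+z(f)M^jq_{j-1},
\end{equation}
where $q_{-1}=0$.

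This is clear for $j=0$. Assume it for some $j<h$. By (T2),
\begin{equation}\label{E_rec}
y_{j+1}(f)\le p+\sum_B
\Big[\prod_g\big(y_j(g)+z(g)\big)-\prod_g z(g)\Big],
\end{equation}
where $B$ ranges over the $s$-sets disjoint from $f$, and $g$ over the
$d+1$ pairs other than $f$ in $f\cup B$. Indeed, the terms in the
expansion of the bracket correspond to the choices of a non-empty set of
branches not contained in $T$.

If $g\not\subset V$, then $y_j(g)+z(g)\le q_j$. If $g\subset V$, then
$y_j(g)\le w:=2M^jq_j$. As $q_j\ge p$ and $2M^j\le 1/p$, in this case
$y_j(g)+z(g)\le 2q_j/p$. We split the sum in \eqref{E_rec} into three
parts.

{\bf Case 1.} The sets $B$ disjoint from $V$ contribute at most
$(n^s/s!)\,q_j^{d+1}$, since every $g$ meets $B$.

{\bf Case 2.} Suppose that $a=|B\cap V|\ge1$, but $f\cup B\not\subset V$.
With $b=|f\cap V|$, we have $b\le2$ and $a+b\le s+1$. By \eqref{E_const}
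and $s\ge3$, the number of $g$ inside $V$ is
\[
\binom a2+ab\le\frac{a(s+2)}2\le\lambda a-\frac16 .
\]
Since $np^\lambda=\Theta(1)$, these sets contribute at most
\[
\sum_{a=1}^s|V|^an^{s-a}(2/p)^{\lambda a-1/6}q_j^{d+1}
=O(|V|^sp^{1/6})\,n^sq_j^{d+1}
=o(\delta)\,n^sq_j^{d+1}.
\]

{\bf Case 3.} Sets with $f\cup B\subset V$ exist only if $z(f)=1$. They
contribute at most
\begin{align*}
|V|^s\big((1+w)^{d+1}-1\big)
&\le 2^{d+1}|V|^s(w+w^{d+1})\\
&=M^{j+1}q_j+o(\delta)\,n^sq_j^{d+1}.
\end{align*}

The error terms are uniform in $j$, $f$ and $T$, and are absorbed by the
factor $1+\delta$ in \eqref{E_q}. Adding up, we obtain \eqref{E_ind} for
$j+1$.
\end{proof}

\subsection{Proof of the upper bound}

We use Janson's inequality in the following form
\cite[Theorem 2.14]{JLR00}. If $X$ counts the members of a family of
subgraphs of $K_n$ that are contained in $\Gnp$, then
\[
\P(X=0)\le\exp\left(-\frac{(\E X)^2}{2\Delta}\right),
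\qquad
\Delta=\sum_{T,T'}\P(T\cup T'\subset\Gnp),
\]
where the sum is over ordered pairs of members, possibly equal, that
share an edge. For each such pair, the covariance of the two indicators
is at least $(1-p)\P(T\cup T'\subset\Gnp)$. All other covariances vanish,
and so $\Delta\le\Var X/(1-p)$.

\begin{proof}[Proof of Proposition \ref{P_UB}]
Put $t=(1+\delta)x$ and $\rho_j=\rho_j(t)$. By \eqref{E_x}, we have
$\alpha t\ge1+\eps$. The AM--GM inequality, applied to $t\rho_j^{d+1}$
and $d$ copies of $1/d$, gives
\[
\rho_{j+1}\ge(\alpha t)^{1/(d+1)}\rho_j\ge(1+\eps)^{1/(d+1)}\rho_j .
\]
Hence $\rho_j\ge\alpha\ge\max\{2,1/t\}$ after a bounded number of steps,
and from then on $\rho_{j+1}\ge\rho_j^2$. We can thus choose
$h=O(\log\log n)$ so that $\rho_{h-1}\ge n$. Then $q_{h-1}\ge np\ge1$ and
$q_h\ge nq_{h-1}$.

Fix a pair $f$, and let $\mu=\E X_f$. By Lemma \ref{L_plant} and
\eqref{E_mean},
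\begin{align*}
\E X_f^2&=\sum_T\P(T\subset\Gnp)\,\E(X_f\mid T\subset\Gnp)\\
&\le(1+n^{-1+o(1)})\,\mu q_h\le(1+2p^{1/8})\mu^2,
\end{align*}
where $T$ ranges over the TWGs for $f$ of height at most $h$. Therefore
$\Delta\le3p^{1/8}\mu^2$, and
\[
\P(X_f=0)\le\exp(-p^{-1/8}/6)=o(n^{-2}).
\]
By (T1), a union bound over $f$ finishes the proof.
\end{proof}

\section{Towards the lower bound}
\label{S_towards}

This section is deterministic. Here and in Section \ref{S_WGcount},
implicit constants depend only on $r$.

\subsection{Kalai's inequality}

Given a graph $U$ and a linear ordering of its vertices, the {\it score}
of a vertex is the smaller of $s$ and its number of earlier neighbors.
The score of a set of vertices is the sum of their scores.

\begin{lemma}[Rank inequality, after Kalai \cite{Kal85}]
\label{L_rank}
If $U\subset\cl W$, then $|W|$ is at least the score of $V(U)$, for every
ordering of $V(U)$.
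\end{lemma}

\begin{proof}
Take a real $s\times n$ matrix $A$ in which any $s$ columns are
independent, such as a Vandermonde matrix. The map
\[
\phi(a,b)=a(Ab)^{\mathsf T}-b(Aa)^{\mathsf T}\in\R^{n\times s},
\qquad a,b\in\R^n,
\]
is bilinear and alternating. Represent each edge $uv$, up to sign, by
$\phi(\mathbf e_u,\mathbf e_v)$, where the $\mathbf e_v$ are the standard
basis vectors.

Suppose that $uv$ completes a clique on $\{u,v\}\cup B$, where $|B|=s$.
The columns indexed by $B$ span $\R^s$, so there are $a,b\in\ker A$ such
that $a-\mathbf e_u$ and $b-\mathbf e_v$ are supported on $B$. Expanding
$\phi(a,b)=0$ expresses $uv$ as a linear combination of the other edges
of the clique. Hence $U$ lies in the span of $W$.

For each vertex $v$, select as many edges of $U$ from $v$ to earlier
vertices as its score. It remains to see that the selected edges are
independent. Given a non-trivial relation among them, let $v$ be the last
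vertex on an edge with non-zero coefficient. Row $v$ of the relation is
then a non-trivial relation among at most $s$ columns of $A$, which is
impossible.
\end{proof}

\subsection{Witness graphs}

For each initial graph $G$, fix a run of the dynamics in which edges are
added one at a time. For each added edge $f$, fix the vertex set $H_f$ of
a copy of $K_r$ that it completes. The sets $H_f$ are distinct, since $f$
is the last pair in $H_f$ to appear. The other $d+1$ pairs in $H_f$ are
the {\it children} of $f$. Edges of $G$ have no children.

\begin{definition}[Witness graphs]
For $e\in\cl G$, let $U$ be the graph consisting of $e$ and all of its
descendants. The {\it witness graph} of $e$ is $W=U\cap G$. The
associated {\it size} and {\it excess} are
\[
\sigma=\sigma(e)=|V(U)|-2,\qquad
\chi=\chi(e)=|W|-\lambda\sigma-1 .
\]
\end{definition}

By induction on time, $U\subset\cl W$.

List the edges of $U\setminus W$ as $e_1,\dots,e_m$, {\it from the last
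added to the first}. Thus $j<i$ whenever $e_i$ is a child of $e_j$. Put
$H_i=H_{e_i}$, and partition $V(U)$ into the (possibly empty) {\it blocks}
\begin{equation}\label{E_blocks}
B_0=e,\qquad B_i=H_i\setminus(e\cup H_1\cup\dots\cup H_{i-1}).
\end{equation}
Each $e_i$ is either $e$ or a child of some $e_j$ with $j<i$, so it is
disjoint from $B_i$. Hence $|B_i|\le s$.

\begin{definition}[Tree steps]
An index $i\ge1$ is a {\it tree step} if $|B_i|=s$, that is, if
$H_i=e_i\cup B_i$. We let $Q$ be the union of the sets $H_i$ over all
$i\ge1$ that are not tree steps.
\end{definition}

\subsection{Two orderings}

The next lemma is the main point of the proof.

\begin{lemma}[Localization lemma]
\label{L_local}
We have $\chi\ge0$ and $|Q|=O(\chi)$. In particular, $Q$ is empty if
$\chi=0$.
\end{lemma}

\begin{proof}
The block $B_0$ scores at least $1$ in every ordering of $V(U)$. Consider
a block $B_i$, with $i\ge1$, of size $a\ge1$, and an ordering in which
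$H_i\setminus B_i$ precedes $B_i$. Within the clique on $H_i$, the
vertices of $B_i$ have $r-a,\dots,r-1$ earlier neighbors. Only the last
of these numbers exceeds $s$, and it does so by $1$. So $B_i$ scores at
least
\[
(r-a)+\dots+(r-1)-1=\lambda a+(s-a)\left(\frac a2-\frac1s\right).
\]
Since $s\ge3$, we draw three conclusions for such an ordering.
\begin{itemize}
\item[(a)] The block $B_i$ scores at least $\lambda a$.
\item[(b)] If $a<s$, then it scores at least $\lambda a+1/6$.
\item[(c)] If $a=s$, and the first vertex of $B_i$ has an earlier
neighbor outside $H_i$, then $B_i$ scores at least $\lambda a+1$. Indeed,
this vertex scores at least $3$, and we counted only $2$.
\end{itemize}

Call an edge $uv\in U$ a {\it chord}, with {\it tail} $u$ and {\it head}
$v$, if $u\in B_j$ and $v\in B_i$, where $j<i$ and $u\notin H_i$.

{\bf Step 1: few blocks contain heads.}
Let $I$ be the set of $i\ge1$ such that $0<|B_i|<s$ or $B_i$ contains a
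head. Order the vertices block by block, as $B_0,B_1,\dots,B_m$, putting
a head first in each block that has one. By Lemma \ref{L_rank} and
(a)--(c),
\[
|W|\ge1+\lambda\sigma+|I|/6 .
\]
Thus $\chi\ge0$ and $|I|\le6\chi$.

{\bf Step 2: few blocks contain tails.}
Let $J$ be the set of $j\ge1$, not in $I$, such that $B_j$ contains a
tail. Move the blocks indexed by $I$ to the front, leave the other blocks
in their original order, and put a tail first in each block indexed by
$J$. For $j\notin I$, the set $H_j\setminus B_j$ still precedes $B_j$.
For $j\in J$, the first vertex of $B_j$ is adjacent to a head in some
$B_i$ with $i>j$. This head lies outside $H_j$, and it now precedes $B_j$
because $i\in I$. We ignore the score of the moved blocks, and apply (a)
and (c) to the others. By Lemma \ref{L_rank},
\[
|W|\ge1+\lambda(\sigma-s|I|)+|J| .
\]
Thus $|J|\le\chi+d|I|\le(6d+1)\chi$.

{\bf Step 3: covering $Q$.}
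Let $Q'=e\cup\bigcup_{i\in I\cup J}H_i$, and note that $Q'$ contains
every tail. Suppose that $i\ge1$ is not a tree step. We claim that
$I\ne\emptyset$ and $H_i\subset Q'$.

If $B_i\ne\emptyset$, then $i\in I$ and we are done. Otherwise, let
$\ell$ be the largest index such that $B_\ell$ meets $H_i$, and pick
$v\in B_\ell\cap H_i$. Then $1\le\ell<i$. Every
$u\in H_i\setminus H_\ell$ lies in a block of index less than $\ell$, so
$uv$ is a chord with tail $u$, and $u\in Q'$. There is at least one such
$u$, as $H_i\ne H_\ell$. Hence $v$ is a head, so $\ell\in I$ and
$H_\ell\subset Q'$. This proves the claim.

It follows that either $Q=\emptyset$, or else $|I|\ge1$ and
$|Q|\le 2+r(|I|+|J|)$. In both cases,
$|Q|\le(r+2)(|I|+|J|)=O(\chi)$.
\end{proof}

\begin{corollary}
\label{C_zero}
If $\chi=0$, then $W$ is a TWG for $e$.
\end{corollary}

\begin{proof}
All steps are tree steps, so $W$ is obtained from $e$ by expanding
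$e_1,\dots,e_m$ in turn, with the blocks $B_1,\dots,B_m$.
\end{proof}

\section{Sharp lower bound}
\label{S_LB}

Suppose that $\gamma np^\lambda=1-\eps$, for a fixed $\eps\in(0,1)$.
By \eqref{E_x}, $x$ is then a constant less than $1/\alpha$. The map
$y\mapsto1+xy^{d+1}$ is increasing for $y\ge0$, and sends $1+1/d$ to a
smaller number. Hence, by \eqref{E_rho},
\begin{equation}\label{E_lim}
\rho_j(x)\uparrow\rho\in(1,1+1/d),
\end{equation}
where $\rho$ is the least positive solution of $\rho=1+x\rho^{d+1}$.

\begin{proposition}[Sharp lower bound]
\label{P_LB}
If $\gamma np^\lambda=1-\eps$ for a fixed $\eps\in(0,1)$, then every pair
$e$ satisfies
\[
\P(e\in\cl\Gnp)\le(\rho+o(1))p .
\]
\end{proposition}

Since $p\to0$, Propositions \ref{P_UB} and \ref{P_LB} give the two limits
in Theorem \ref{T_pc}. (For $\eps\ge1$, the first limit is trivial or
vacuous.) The asymptotics of $p_c$ follow by monotonicity.

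\subsection{Counting witness graphs}
\label{S_WGcount}

\begin{lemma}[Number of witness graphs]
\label{L_count}
There is a constant $C=C(r)$ such that at most
\[
(\gamma n)^\sigma(\sigma+2)^{C(\chi+1)}
\]
subgraphs of $K_n$ arise, for some $G$, as the witness graph of a given
pair $e$ with size $\sigma$ and excess $\chi$.
\end{lemma}

\begin{proof}
We describe $W$ as the set of leaves of a $(d+1)$-ary forest with few
roots, from which a few leaves have been deleted.

{\bf The forest.}
Let $S$ be the set of $e_i$ for which $i$ is a tree step, and put
$k=|S|$. The blocks of the other steps lie in $Q$, so
$0\le\sigma-sk\le|Q|$. Let $F$ be the set of children of members of $S$.
A child of $e_i\in S$ meets $B_i$, and meets no block of larger index.
Hence $|F|=(d+1)k$. Moreover, by charging each such child to an endpoint
in $B_i$, we see that at most $r|Q|$ members of $F$ lie inside $Q$.

Define the sets of {\it roots} and {\it deleted leaves} by
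\[
R=(W\cup S)\setminus F,\qquad D=F\setminus(W\cup S).
\]
Each member of $D$ is an $e_i$ for which $i$ is not a tree step, so it
lies inside $Q$. Thus $|D|\le r|Q|$. Counting both sides of
$F\sqcup R=W\sqcup S\sqcup D$ gives
\[
|R|=|W|-dk+|D|=1+\chi+\lambda(\sigma-sk)+|D| .
\]
By Lemma \ref{L_local}, we conclude that
\begin{equation}\label{E_small}
(\sigma-sk)+|R|+|D|=O(\chi+1).
\end{equation}

{\bf The encoding.}
Write $R$ as a list, in lexicographic order, and read this list from left
to right. On reading some $e_i\in S$, mark its position, note its block
$B_i$, and append its $d+1$ children to the list, in lexicographic order.
Each $e_i\in S$ is a root or a child of some $e_j\in S$ with $j<i$, so by
induction it is eventually read. The final list therefore consists of the
$|R|+(d+1)k$ members of $R\cup F$. It can be rebuilt from $R$, the marked
positions and the sequence of noted blocks. Removing $D$ from the set of
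unmarked entries gives $W$.

{\bf The count.}
There are $(\sigma+2)^{O(1)}$ choices for the numbers $k$, $|R|$ and
$|D|$. Given these, the sequence of blocks and the remaining vertices of
$U$ can be chosen in at most
\[
(n^s/s!)^k\,n^{\sigma-sk}=n^\sigma/s!^k
\]
ways. Now that $V(U)$ is known, there are at most
$(\sigma+2)^{2|R|+2|D|}$ choices for $R$ and $D$. Finally, using
$\binom Nk\theta^k(1-\theta)^{N-k}\le1$ with $\theta=1/(d+1)$, the number
of choices for the marked positions is at most
\[
\binom{|R|+(d+1)k}{k}\le(d+1)^k(1+1/d)^{|R|+dk}\le2^{|R|}\alpha^k .
\]
Since $\alpha^k/s!^k=\gamma^{sk}$, the lemma follows by multiplying these
bounds and applying \eqref{E_small}.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Proposition \ref{P_LB}]
Put $L=\log^2n$, and let $\sigma\le(d+2)L$. By Lemma \ref{L_count}, the
probability that a given pair lies in $\cl\Gnp$, with size $\sigma$ and
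excess $\chi$, is at most
\begin{equation}\label{E_prob}
(\gamma n)^\sigma(\sigma+2)^{C(\chi+1)}p^{\lambda\sigma+1+\chi}
\le p\,(1-\eps)^\sigma(\sigma+2)^C\,p^{\chi/2}.
\end{equation}
Note that $s\chi$ is a non-negative integer, so the sum of $p^{\chi/2}$
over all possible $\chi>0$ is $o(1)$. If $e\in\cl\Gnp$, then one of the
following cases occurs.

{\bf Case 1: $\chi(e)=0$.}
By Corollary \ref{C_zero}, $\Gnp$ contains a TWG for $e$. By (T1), (T3)
and \eqref{E_lim}, the expected number of these is at most
$p\lim_j\rho_j(x)=\rho p$.

{\bf Case 2: $\chi(e)>0$ and $\sigma(e)\le L$.}
Summing \eqref{E_prob} shows that this has probability $o(p)$.

{\bf Case 3: $\sigma(e)>L$.}
Let $f$ be the first edge added with $\sigma(f)>L$. Edges of $\Gnp$ have
size $0$, so each child $g$ of $f$ has $\sigma(g)\le L$. Therefore
\[
L<\sigma(f)\le s+\sum_g\sigma(g)\le(d+2)L .
\]
By \eqref{E_prob}, the probability that such an $f$ exists is
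\[
O\Big(n^2p\sum_{\sigma>L}(1-\eps)^\sigma(\sigma+2)^C\Big)=o(p).\qedhere
\]
\end{proof}

\section{Subcritical edge expansion}
\label{S_sub}

\begin{proof}[Proof of Theorem \ref{T_sub}]
Here $\gamma np^\lambda=\gamma/\bar\gamma<1$ and
$x=1/(s!\,\bar\gamma^s)$, so $\rho$ is the number in \eqref{E_lim}.
Put $\xi=|\cl\Gnp|/(p\binom n2)$. By Proposition \ref{P_LB}, we have
$\E\xi\le\rho+o(1)$.

Fix $h\ge1$, and let $X_f$ and $q_h$ be as in Section \ref{S_count}, so
that $q_h\sim\rho_h(x)p$. Let $Y\le|\cl\Gnp|$ be the number of pairs $f$
with $X_f>0$, and put $\nu=\binom n2q_h$, which tends to infinity.
Lemma \ref{L_plant} gives $\E X_f^2\le(1+o(1))\E X_f$. By the
Cauchy--Schwarz inequality and \eqref{E_mean},
\[
\E Y\ge\sum_f\frac{(\E X_f)^2}{\E X_f^2}\ge(1-o(1))\nu .
\]
A TWG of height at most $h$ has $O(1)$ vertices, so summing Lemma
\ref{L_plant} over $f$ gives
\[
\E Y^2\le\E\Big(\sum_fX_f\Big)^2\le\nu(\nu+O(1)).
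\]
Thus $\E(Y-\nu)^2=o(\nu^2)$. As $h$ is arbitrary, \eqref{E_lim} shows
that $(\rho-\xi)_+\to0$ in probability. This variable is bounded, so it
also tends to $0$ in mean. Finally,
\[
\E|\xi-\rho|=\E\xi-\rho+2\,\E(\rho-\xi)_+\le o(1).\qedhere
\]
\end{proof}

\section{Final remarks}
\label{S_final}

\subsection{The assumption $r\ge5$}

In the lower bound, this assumption enters only through (b) and (c) in
the proof of Lemma \ref{L_local}. Both fail when $s=2$. Some step has to
fail, since $p_c(n,K_4)$ is of order $(n\log n)^{-1/2}$ \cite{BBM12}.

\subsection{Rigidity closures}

A {\it $K_r$-tree} is a union of cliques on $r$-sets $H_1,\dots,H_k$, in
which each $H_i$ with $i>1$ meets $H_1\cup\dots\cup H_{i-1}$ in exactly
two vertices, and these form an edge of an earlier clique. The following
statement is posed as a question in \cite[\S8.4]{BKKP25}. It is not used
above, but it follows from the same two orderings.

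\begin{proposition}
Let $r\ge5$, let $T$ be a $K_r$-tree, and let $G$ be a graph with at most
$\tau$ vertices in $V(T)$, where $\tau\ge1$. Let $\Gamma$ be the closure
of $G\cup T$ in the generic $(r-2)$-dimensional rigidity matroid. Then
$O(\tau)$ vertices of $T$ lie on an edge of $\Gamma\setminus T$.
\end{proposition}

\begin{proof}
We use two standard facts about this matroid \cite{Whi96}. First, $K_r$
is a circuit. Second, adding a new vertex of degree $b$ to a graph raises
its rank by at least $\min\{s,b\}$.

We may assume that $G$ is complete. Let $K_Z$ be the clique on
$Z=V(G)\setminus V(T)$. By the first fact, adding a vertex to a clique
raises its rank by at most $s$, and adding a clique to a $K_r$-tree
raises its rank by at most $d$. Hence
\[
\rk\Gamma\le\rk G+\rk T\le\rk K_Z+s\tau+dk+1 .
\]
By the second fact, $V(T)$ therefore scores at most $dk+1+s\tau$ in
$\Gamma$, for every ordering that begins with $Z$.

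Choose a pair $e\subset H_1$, and define blocks by \eqref{E_blocks}, so
that $B_1,\dots,B_k$ all have size $s$. Regard $Z$ as an additional block
before $B_0$. Every edge of $\Gamma\setminus T$ that meets
$V(T)\setminus e$ is then a chord. Steps 1 and 2 in the proof of Lemma
\ref{L_local} apply with $Z$ kept at the very front, $\sigma=sk$, and
$s\tau$ in place of $\chi$. They show that only $O(\tau)$ of the blocks
$B_1,\dots,B_k$ contain a head or a tail.
\end{proof}

\end{document}
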